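\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\cl}[2]{\langle #1\rangle_{#2}}

\title{Stable and Strategy-Proof Matching with Arbitrary Choice Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper determines when a given many-to-one matching market has a stable and strategy-proof mechanism. Choice rules need only satisfy the irrelevance of rejected contracts. We define a recursive mechanism that is stable and strategy-proof whenever any mechanism is, and obtain a necessary and sufficient condition for existence. Our main result is that deciding existence is PSPACE-complete, even in college admissions markets with two seats per college in which stable matchings always exist. When the mechanism exists, computing its outcome is also PSPACE-complete. Moreover, every individually rational and strategy-proof mechanism is the restriction of the unique stable and strategy-proof mechanism of a larger market. Under weak substitutes, by contrast, the cumulative offer mechanism is the only candidate and existence is coNP-complete.
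\end{abstract}

\maketitle

\section{Introduction}

Schools, hospitals and public employers enter a centralized match with selection rules fixed by law or policy. These rules reserve seats, attach terms to admission, and move vacancies between divisions. The clearinghouse takes them as given and looks for a mechanism that is stable and strategy-proof. Ayg\"un and Turhan (2023) show that it succeeds when every rule is \emph{generalized sequential} (GSq). In such a rule, divisions with substitutable, size monotonic and quota monotonic choice rules select in turn and pass on vacancies by a monotone transfer policy. The cumulative offer mechanism (COM) is then the only mechanism with both properties.

What should the designer conclude when some rule falls outside the known classes? The available converses say that a rule violating certain conditions can be combined with \emph{other} institutions so that no such mechanism exists. They do not settle the matter for the designer's own market. To see the difference, consider a hospital that opens a junior position only if it fills a senior one. Its rule has complementarities. But if all positions have priority lists and seniors never compete with juniors, it is stable and strategy-proof to run deferred acceptance for seniors and then for juniors.

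Hirata and Kasuya (2017) prove that a given market has at most one stable and strategy-proof mechanism. As Do\u{g}an and Erdil (2026) point out, this neither says when the mechanism exists nor identifies it. This paper answers both questions.

We first define the \textbf{recursive offer mechanism}, which asks what each individual would obtain by listing a single contract and uses the answers to decide which offers she makes. A stable and strategy-proof mechanism exists exactly when the institutions' choices confirm these answers (Theorem~\ref{thm:char}). The test takes exponential time, so one would like to replace it with conditions resembling substitutability and size monotonicity.

Our main result shows that this is impossible under a standard complexity assumption. Deciding whether a market has a stable and strategy-proof mechanism is \textbf{PSPACE-complete} (Theorem~\ref{thm:pspace}). This holds without contractual terms, with two seats and at most five acceptable students per college, and with each student acceptable to two colleges. With one seat per college, the mechanism always exists. Stable matchings exist at every preference profile of our markets and are easy to find, so the difficulty comes from the incentive requirement. Even when the mechanism is known to exist, running it is PSPACE-complete.

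We also determine what these mechanisms can look like. \emph{Every} individually rational and strategy-proof mechanism, including top trading cycles, arises from the unique stable and strategy-proof mechanism of some market by fixing the reports of polynomially many auxiliary individuals (Theorem~\ref{thm:univ}).

Both results need complementarities that appear in offer sets with at most one contract per individual. The weak substitutes condition excludes these. Under it, the COM is the only candidate in every market, and existence is coNP-complete (Theorem~\ref{thm:weak}).

The idea behind the proofs is that strategy-proofness ties an individual's assignment to what would have happened had she dropped her second choice. We build a small submarket, called a \textbf{register}, that makes one bit of this counterfactual visible to other institutions without upsetting stability. Registers can be nested, so that a small market evaluates an exponentially large tree of counterfactuals. The main obstacle is that the individuals who carry this computation may report anything, which corrupts it. We handle this by making the market test each of its own components.

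\subsection{Literature Review}

Hatfield and Milgrom (2005) obtain a stable and strategy-proof mechanism under substitutes and size monotonicity. Hatfield and Kojima (2010), Kominers and S\"onmez (2016), Hatfield and Kominers (2019) and Ayg\"un and Turhan (2023) give further sufficient conditions; see Hirata and Kasuya (2026) for a recent account. Hatfield, Kominers and Westkamp (2021) find three conditions that are sufficient and, in the maximal domain sense, necessary. Do\u{g}an and Erdil (2026) give a simpler maximal domain characterization for preferences that apply coherently across populations. All of these results lead to the COM. We hold the entire market fixed.

The closest work is Hirata and Kasuya (2017), who also observe that the unique mechanism can differ from the COM. Theorem~\ref{thm:char} is a constructive form of their uniqueness argument, combined with the description of strategy-proof mechanisms by menus (Hammond, 1979). Zhang (2020) develops the uniqueness argument for random mechanisms. The first part of Theorem~\ref{thm:weak} adapts the truncation argument of Hatfield, Kominers and Westkamp (2021), who reach the same conclusion under the stronger assumption of observable substitutability. Our main contributions are Theorems~\ref{thm:pspace} and~\ref{thm:univ}.

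Earlier hardness results, such as those of Ronn (1990) and Ismaili (2018), concern the existence of a stable matching at one profile. The view of stable matchings as fixed points of Boolean networks goes back to Mayr and Subramanian (1992). On monotone networks, our recursion is the formula for the least fixed point studied by Kuncak and Leino (2004). We borrow the viewpoint of stuck-at faults from circuit testing, and the reduction in Theorem~\ref{thm:weak} follows the forbidden-pairs idea of Gabow, Maheshwari and Osterweil (1976).

Section~\ref{sec:model} sets out the model, and Section~\ref{sec:rec} introduces the recursive offer mechanism. Section~\ref{sec:main} states the main results. Section~\ref{sec:classes} treats sequential rules and weak substitutes, and Section~\ref{sec:concl} concludes. Proofs are collected in the appendix.

\section{Preliminaries}\label{sec:model}

A \textbf{market} consists of finite sets $I$ of individuals, $S$ of institutions and $X$ of contracts, together with a choice rule for each institution. A contract $x$ names an individual $\mathbf i(x)$ and an institution $\mathbf s(x)$. For $Y\subseteq X$, we write $Y_i$ and $Y_s$ for the contracts in $Y$ that name $i$ and $s$. A set $Y$ is \textbf{feasible} if $|Y_i|\le1$ for all $i$. A \textbf{matching} is a feasible set.

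The rule $C_s$ selects a feasible set $C_s(Y)\subseteq Y_s$. Put $C(Y)=\bigcup_sC_s(Y)$. Our only standing assumption is the \emph{irrelevance of rejected contracts} (IRC; Ayg\"un and S\"onmez, 2013):
\[
C_s(Y)\subseteq Y'\subseteq Y\quad\Longrightarrow\quad C_s(Y')=C_s(Y).
\]
It holds whenever $C_s$ selects the best available set from a strict ranking. The rule satisfies \emph{substitutes} if $Y\subseteq Y'$ implies $Y\setminus C_s(Y)\subseteq Y'\setminus C_s(Y')$. It satisfies \emph{weak substitutes} (Hatfield and Kojima, 2008) if this holds whenever $Y'$ is feasible. It is \emph{size monotonic} if $Y\subseteq Y'$ implies $|C_s(Y)|\le|C_s(Y')|$.

A preference $P_i$ is a list of the contracts acceptable to $i$, best first. All lists are allowed. A matching $\mu$ is \textbf{stable} at the profile $P$ if
\begin{enumerate}
\item all its contracts are acceptable,
\item $C(\mu)=\mu$, and
\item there is no nonempty feasible $Z\subseteq X\setminus\mu$ such that $Z\subseteq C(\mu\cup Z)$ and each individual named in $Z$ prefers $Z_i$ to $\mu_i$.
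\end{enumerate}
Let $U(\mu,P)$ be the set of acceptable contracts that their individuals weakly prefer to $\mu$. We use the following standard reformulation.

\begin{lemma}\label{lem:stable}
A matching $\mu$ is stable at $P$ if and only if $C(U(\mu,P))=\mu$.
\end{lemma}

A mechanism $\psi$ assigns a matching to each profile. It is \textbf{individually rational} if it assigns only acceptable contracts, and \textbf{stable} if its outcomes are stable. It is \textbf{strategy-proof} if no individual with preference $P_i$ ever prefers $\psi_i(P_i',P_{-i})$ to $\psi_i(P)$. A random mechanism is stable if it randomizes over stable matchings. It is strategy-proof if the truthful lottery stochastically dominates the lottery from every other report.

In the \textbf{cumulative offer process}, the set $O$ of offers is initially empty. At each step, some individual who has no contract in $C(O)$ and has not exhausted her list adds her next contract to $O$. When nobody can do so, the COM returns $C(O)$. In general, the result depends on the order of proposals.

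\section{The Recursive Offer Mechanism}\label{sec:rec}

We define a set of contracts $\Phi(P)$ by induction on the total length of the lists. Write $(x,P_{-i})$ for the profile in which $i$ lists only $x$.

\smallskip\noindent\textbf{Step 1.}
For each individual $i$ who lists at least two contracts, call a listed contract $x$ \emph{attainable} if $x\in\Phi(x,P_{-i})$. Let $O_i(P)$ contain her first attainable contract and all contracts above it. If none is attainable, let $O_i(P)$ be her whole list.

\smallskip\noindent\textbf{Step 2.}
For every other individual, let $O_i(P)$ be her whole list. Put $O(P)=\bigcup_iO_i(P)$ and $\Phi(P)=C(O(P))$.

\begin{definition}
A market is \textbf{self-confirming} if, at every $P$ and for every $i$ who lists at least two contracts, $\Phi_i(P)$ consists of her first attainable contract, or is empty if none is attainable.
\end{definition}

\begin{theorem}\label{thm:char}
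For every market, the following are equivalent.
\begin{enumerate}
\item There is a stable and strategy-proof mechanism.
\item There is a stable and strategy-proof random mechanism.
\item The market is self-confirming.
\end{enumerate}
When they hold, $\Phi$ is the only such mechanism, deterministic or random.
\end{theorem}

The next example shows the effect that drives the rest of the paper.

\begin{example}\label{ex}
There is one institution. Each of the individuals $a,e,g$ has two contracts, written $i^0$ and $i^1$. The institution chooses every offered contract $i^1$. It chooses an offered $g^0$ if no contract $i^1$ is offered. For $i\in\{a,e\}$, it chooses an offered $i^0$ if $g^1$ is offered and $i^1$ is not.

Let each individual take her favorite acceptable contract from the following menu. The contract $i^1$ is always available. The contract $g^0$ is available if neither $a^1$ nor $e^1$ is listed. The contract $a^0$ is available if $g^1$ is listed first, or if both $g^1$ and $e^1$ are listed. The menu of $e$ is symmetric. Nobody affects her own menu, so this mechanism is strategy-proof. Lemma~\ref{lem:stable} gives stability in each of the three cases where $g^1$ is listed first, second, or not at all.

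If everyone lists $(i^0,i^1)$, the outcome is $\{a^0,e^0,g^1\}$. No order of proposals in the COM produces it, because $g^1$ is proposed only after $a^1$ or $e^1$. If $e$ drops her unused second choice, then $a$ moves to $a^1$.
\end{example}

\section{Stable and strategy-proof mechanisms in a given market}\label{sec:main}

In computational statements, a choice rule is given by an explicit ranked list of acceptable sets. A \emph{college admissions market} has at most one contract for each individual and institution.\footnote{We omit contracts that are never chosen. Adding them changes neither the stable matchings nor the existence of a stable and strategy-proof mechanism.} PSPACE is the class of problems solvable with polynomial memory. It contains NP, coNP and the entire polynomial hierarchy.

\begin{theorem}\label{thm:pspace}
The following problems are PSPACE-complete.
\begin{enumerate}
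\item Given a market, decide whether it has a stable and strategy-proof mechanism.
\item Given a market promised to have such a mechanism, a profile and an individual, decide whether the mechanism gives her her first choice.
\end{enumerate}
Both remain PSPACE-complete for college admissions markets in which each individual has at most two contracts, a stable matching exists at every profile and can be found in polynomial time, and either one of the following restrictions holds:
\begin{itemize}
\item[(a)] each institution has at most five contracts and chooses at most two;
\item[(b)] each institution has at most fourteen contracts and is size monotonic.
\end{itemize}
\end{theorem}

The bound of two seats is sharp. A rule that satisfies IRC and chooses at most one contract follows a priority list, so deferred acceptance applies.

A violation of substitutes or size monotonicity is demonstrated by two offer sets. A violation of one of the three conditions of Hatfield, Kominers and Westkamp (2021) is demonstrated by a sequence of offers or a pair of profiles. Call a condition on markets \emph{refutable} if it fails exactly when there is a certificate of polynomial length that can be checked in polynomial time. Such a condition may involve all institutions jointly.

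\begin{corollary}\label{cor:axioms}
Unless $\mathrm{NP}=\mathrm{PSPACE}$, no finite list of refutable conditions is necessary and sufficient for a market to have a stable and strategy-proof mechanism. Unless $\mathrm P=\mathrm{PSPACE}$, no polynomial-time algorithm implements that mechanism in all markets that have one.
\end{corollary}

The next result involves no complexity assumption.

\begin{theorem}\label{thm:univ}
Let $\psi$ be any individually rational and strategy-proof mechanism on $(I,S,X)$. There is a market containing $I$, $S$ and $X$, with $O(\sum_i|X_i|^2)$ auxiliary individuals and no new contracts for members of $I$, such that
\begin{enumerate}
\item the market has a stable and strategy-proof mechanism $\Phi$, and
\item for one fixed profile $P^*$ of the auxiliary individuals, $\Phi_i(P,P^*)=\psi_i(P)$ for all $P$ and all $i\in I$.
\end{enumerate}
\end{theorem}

Conversely, fixing some reports in a stable and strategy-proof mechanism leaves an individually rational and strategy-proof mechanism for the other individuals. Theorem~\ref{thm:univ} therefore characterizes these restrictions exactly. Note that the auxiliary individuals also have no incentive to misreport, at any profile.

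\section{Two Classes of Choice Rules}\label{sec:classes}

\subsection{Sequential Rules with Unrestricted Transfers}

In the framework of Ayg\"un and Turhan (2023), a transfer policy sets each division's capacity as a function of the vacancies in earlier divisions. Removing their monotonicity requirement on this policy is enough to reach the full difficulty of the general problem.

\begin{corollary}\label{cor:gsq}
Theorem~\ref{thm:pspace} holds for two-seat sequential rules that meet every requirement of the GSq family other than monotonicity of the transfer policy, even if each division accepts at most one particular contract.
\end{corollary}

\subsection{Weak Substitutes}

Weak substitutes does not guarantee stable matchings (Hatfield and Kojima, 2008). It does identify the only possible mechanism.

\begin{theorem}\label{thm:weak}
Suppose that every choice rule satisfies weak substitutes.
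\begin{enumerate}
\item A stable and strategy-proof mechanism, if one exists, equals the COM for every order of proposals.
\item Deciding existence is coNP-complete. It remains so for college admissions markets with substitutable rules.
\end{enumerate}
\end{theorem}

The two classical conditions thus play different roles:
\begin{center}
\begin{tabular}{lll}
\toprule
Choice rules & Only candidate & Existence\\
\midrule
Substitutes and size monotonic, or GSq & COM & always\\
Substitutes, or weak substitutes & COM & coNP-complete\\
Size monotonic, or arbitrary & $\Phi$ & PSPACE-complete\\
\bottomrule
\end{tabular}
\end{center}

\section{Conclusion}\label{sec:concl}

A single recursion identifies the stable and strategy-proof mechanism in every market that has one. Its exponential cost reflects the problem itself, since both existence and evaluation are PSPACE-complete. This gives a reason to design with structured families such as GSq: unless $\mathrm{NP}=\mathrm{PSPACE}$, every finite list of refutable sufficient conditions must leave out some markets that have such a mechanism.

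Our hard markets are constructed for the purpose, and their institutions sometimes leave seats empty while rejecting applicants. We do not determine the complexity for rules that always fill their capacity.

\section{Appendix}

\subsection*{Proof of Lemma~\ref{lem:stable}}

Write $U=U(\mu,P)$. If $C(U)=\mu$, then $\mu\subseteq U$, and IRC gives $C(Y)=\mu$ whenever $\mu\subseteq Y\subseteq U$. Every blocking set lies in $U\setminus\mu$, so $\mu$ is stable.

Conversely, let $\mu$ be stable, fix $s$, and put $Z=C_s(U)\setminus\mu$. By IRC, $C_s(\mu\cup Z)=C_s(U)$. If $Z$ were nonempty, it would block. Hence $C_s(U)=C_s(\mu)=\mu_s$. \qed

\subsection*{Proof of Theorem~\ref{thm:char}}

Assume (3). Then $\Phi(P)$ is feasible and $U(\Phi(P),P)=O(P)$, so $\Phi$ is stable. Each $i$ receives her favorite acceptable contract in $\{x\in X_i:x\in\Phi(x,P_{-i})\}$, if there is one. This set does not depend on $P_i$, so $\Phi$ is strategy-proof. Thus (3) implies (1), and (1) plainly implies (2).

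Let $\psi$ be as in (2). We show by induction on total list length that $\psi(P)=\Phi(P)$ with probability one, and that the self-confirming condition holds at $P$. Suppose $i$ lists at least two contracts.

If a listed $x$ is not attainable, then by induction $i$ never receives $x$ at $(x,P_{-i})$. She then never receives it at $P$, since otherwise she would gain by reporting $P_i$ when only $x$ is acceptable. If $x$ is her first attainable contract, reporting $x$ alone secures it. At $P$ she must therefore receive $x$ or better with probability one, and hence exactly $x$.

So every $\mu$ in the support of $\psi(P)$ has $U(\mu,P)=O(P)$. Lemma~\ref{lem:stable} gives $\mu=C(O(P))=\Phi(P)$, which proves both claims. \qed

\subsection*{Markets from Boolean Networks}

The remaining constructions use individuals called \emph{nodes} and institutions called \emph{colleges}. A node $i\in N$ has a \emph{home} contract $i^0$ and an \emph{away} contract $i^1$, at different institutions. She is an \emph{output} of the first and an \emph{input} of the second. A node not used as an input has her away contract with a private college.

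An offer set $Y$ defines a state $t\in\{0,1\}^N$, where $t_i=1$ means $i^1\in Y$. A college chooses an offered $i^0$ if and only if $f_i(t)=0$, where $f_i$ is a formula in the college's inputs. It chooses an offered $i^1$ if and only if $\kappa_i(t)=1$. Here $\kappa_i\equiv1$, except for the \emph{guarded} nodes specified below. A college without guarded inputs satisfies IRC, because it rejects only home contracts, and these do not affect $t$. We write $i=p\vee q$ for $f_i(t)=t_p\vee t_q$, and $[\,\cdot\,]$ for the truth value of a statement.

Theorems~\ref{thm:univ} and~\ref{thm:weak} also use individuals called \emph{guests}. Each guest contract $x$ has two associated nodes, a \emph{blocker} $u_x$ and a \emph{reporter} $w_x$. The institution $\mathbf s(x)$ has a seat for $x$ with priority $u_x^1\succ x\succ w_x^0$. It fills these seats in a fixed order, skipping individuals already chosen. This rule satisfies IRC. Call $x$ \emph{unblocked} if $t_{u_x}=0$. Given the guests' lists $Q$, set
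\[
f_{w_x}(t)=t_{u_x}\vee[\,x\text{ is the first unblocked contract in }Q_{\mathbf i(x)}\,].
\]

A \emph{pattern} is a vector $\alpha\in\{0,1,*\}^N$. Node $i$ is \emph{free} if $\alpha_i=*$, and \emph{stuck} otherwise. For a bit $b$, let $\cl{b}{i}$ be $b$ if $i$ is free and $\alpha_i$ if she is stuck. A state $t$ \emph{solves} $\alpha$ if $t_i=\cl{f_i(t)}{i}$ for all $i$. We write $\alpha[i\gets b]$ for $\alpha$ with coordinate $i$ replaced by $b$.

A profile $P$ defines a pattern $\alpha(P)$. Its $i$th coordinate is $0$ if $i^1$ is unlisted, $1$ if $i^1$ is listed first, and $*$ if $P_i=(i^0,i^1)$.

\begin{definition}
A choice of a solution $\sigma(\alpha)$ for every pattern is \textbf{coherent} if the following hold for all $\alpha$ and $i$.
\begin{itemize}
\item[(C1)] $f_i(\sigma(\alpha[i\gets0]))=f_i(\sigma(\alpha[i\gets*]))$.
\item[(C2)] If $i$ is guarded, this value also equals $f_i(\sigma(\alpha[i\gets1]))$. If it is $1$, then $\kappa_i(\sigma(\alpha[i\gets*]))=\kappa_i(\sigma(\alpha[i\gets1]))$.
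\end{itemize}
\end{definition}

Given $P$ and a solution $t$ of $\alpha(P)$, define a matching $\mu(t)$. Node $i$ receives $i^1$ if $t_i=\kappa_i(t)=1$. Otherwise she receives $i^0$ if it is listed and $f_i(t)=0$, and nothing in the remaining case. Each guest receives her first unblocked contract, if any.

\begin{lemma}\label{lem:net}
\begin{enumerate}
\item The matching $\mu(t)$ is stable.
\item Suppose that there is a coherent $\sigma^Q$ for every $Q$, and that the values of guest $i$'s blockers in $\sigma^Q(\alpha)$ never depend on $Q_i$. Then $P\mapsto\mu(\sigma^Q(\alpha(P)))$ is stable and strategy-proof.
\item If there are no guests and a stable and strategy-proof mechanism exists, then there are solutions $\tau(\alpha)$, for $\alpha\in\{0,*\}^N$, that satisfy \textup{(C1)}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $U=U(\mu(t),P)$. We have $i^1\in U$ exactly when $t_i=1$. This is immediate for stuck nodes. For a free node, both statements say that she does not receive $i^0$. Thus the away contracts chosen from $U$ are those in $\mu(t)$.

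The only unblocked contract of a guest in $U$ is the one she receives, so the guest contracts chosen are also those in $\mu(t)$. It follows that every home contract $i^0$, including that of a reporter, is chosen exactly when $i^0\in U$ and $f_i(t)=0$. This holds if $i$ receives $i^0$. If it holds and $i$ receives $i^1$, then $i$ is free and $t_i=f_i(t)=0$, a contradiction. Hence $C(U)=\mu(t)$.

(2) A guest takes her favorite contract from a menu that she does not affect. For a node $i$, let the menu contain $i^0$ if $f_i(\sigma^Q(\alpha[i\gets0]))=0$, and $i^1$ if $\kappa_i(\sigma^Q(\alpha[i\gets1]))=1$. This menu does not depend on her report. She receives her favorite acceptable element of it: by definition if she lists one contract, and by (C1) and (C2) if she lists two.

(3) Let stuck nodes list $(i^0)$ and free nodes list $(i^0,i^1)$. Let $\tau(\alpha)$ be the state defined by the set $U$ at the mechanism's outcome. By Lemma~\ref{lem:stable}, $i$ receives $i^0$ exactly when $f_i(\tau(\alpha))=0$. So $\tau(\alpha)$ solves $\alpha$. Both lists have $i^0$ first, so by strategy-proofness she receives it under both or under neither. This is (C1).
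\end{proof}

\subsection*{Two-Seat Colleges}

We use six kinds of colleges, with inputs among $p,q,r$ and outputs $o_1,o_2,o_3$. In the rankings, an input stands for her away contract, an output for her home contract, and juxtaposition for a set. Unlisted nonempty sets are unacceptable.

\begin{center}\small
\begin{tabular}{lll}
\toprule
College & Formulas of $o_1,o_2,o_3$ & Ranking, best first\\
\midrule
\textsc{copy} & $p,\quad p$ & $p,\ o_1o_2,\ o_1,\ o_2$\\
\textsc{not} & $p,\quad\neg p$ & $po_2,\ p,\ o_1$\\
\textsc{or} & $p\vee q,\quad\neg p\vee q,\quad p\vee\neg q$ & $pq,\ po_2,\ p,\ qo_3,\ q,\ o_1$\\
\textsc{gate} & $p\vee q,\quad p$ & $pq,\ p,\ qo_2,\ q,\ o_1o_2,\ o_1,\ o_2$\\
\textsc{store} & $p\vee q,\quad p\vee\neg q\vee r$ & $pq,\ pr,\ qr,\ p,\ qo_2,\ q,\ ro_1,\ r,\ o_1$\\
\textsc{switch} & $p\vee r,\quad\neg p\vee q$ & $pq,\ po_2,\ p,\ qr,\ r,\ qo_1,\ q,\ o_1$\\
\bottomrule
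\end{tabular}
\end{center}

Each ranking induces the stated formulas. The only guarded inputs are $r$ in \textsc{store}, with $\kappa_r=\neg(p\wedge q)$, and $r$ in \textsc{switch}, with $\kappa_r=\neg p$. Unneeded outputs are deleted. We insert \textsc{copy} colleges when a value is needed more than once, and form conjunctions from \textsc{not} and \textsc{or}.

\subsection*{Registers}

A \emph{register} has eight nodes $R=\{e,e',g,h,a,a',n,v\}$ and reads one further node $c$. Its formulas are
\[
\begin{array}{llll}
g=e'\vee h,\quad & e=e'\vee\neg h,\quad & e'=e,\quad & n=\neg e,\\
h=a'\vee g, & a=a'\vee\neg g\vee c,\quad & a'=a, & v=\neg a.
\end{array}
\]
The first row uses an \textsc{or} and a \textsc{not} college. The second uses a \textsc{store} college, where $c$ is guarded, and a \textsc{not} college. The surrounding market will make $c$ a function of $n$. When all eight nodes are free, $n$ will equal $1$, while $\neg v$ will be the value that $c$ would take if $n$ were $0$.

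Fix a pattern $\beta$ on $R$. Let $\varepsilon=\beta_{e'}$ if $e'$ is stuck, and $\varepsilon=\beta_e$ otherwise. Define $\lambda$ in the same way from $a'$ and $a$. Put $\varepsilon^+=[\varepsilon\ne0]$ and $\lambda^+=[\lambda\ne0]$. For bits $p,q$, let $(G(p,q),H(p,q))$ be the least solution of
\[
g=\cl{p\vee h}{g},\qquad h=\cl{q\vee g}{h}.
\]
Both $G$ and $H$ are nondecreasing. For bits $q$ and $\bar c$, define
\begin{align*}
E(q)&=[\varepsilon=1]\vee\neg H(0,q), & \nu^q&=\cl{\neg\cl{E(q)}{e}}{n},\\
A(\bar c)&=[\lambda=1]\vee\neg G(\varepsilon^+,0)\vee\bar c, & V(\bar c)&=\cl{\neg\cl{A(\bar c)}{a}}{v}.
\end{align*}
Write $\nu=\nu^{\lambda^+}$. The bits $\nu$ and $\nu^0$ depend only on $\beta$, and $\nu^0$ does not depend on $\beta_a$, $\beta_{a'}$ or $\beta_v$. The function $V$ is either constant or negation. If all eight nodes are free, then $\nu=1$, $\nu^0=0$, $A(\bar c)=\bar c$ and $V(\bar c)=\neg\bar c$.

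Let $\rho(\beta,\bar c)$ be the state
\[
\begin{array}{llll}
g=G(\varepsilon^+,\lambda^+),\quad & e=\cl{E(\lambda^+)}{e},\quad & e'=\cl{e}{e'},\quad & n=\nu,\\
h=H(\varepsilon^+,\lambda^+), & a=\cl{A(\bar c)}{a}, & a'=\cl{a}{a'}, & v=V(\bar c).
\end{array}
\]

\begin{lemma}\label{lem:reg}
Let $\gamma:\{0,1\}\to\{0,1\}$. Put $c=\gamma(\nu)$ and $\bar c=\gamma(\nu^0)$, and consider only pairs $(\beta,\gamma)$ for which $c\le\bar c$. Then the state $\rho(\beta,\bar c)$ with input $c$ has the following properties.
\begin{enumerate}
\item It solves $\beta$.
\item For fixed $\gamma$ and $i\in R$, the value of $f_i$ is the same for $\beta_i=0$ and $\beta_i=*$.
\item If $c=1$, the value of $\kappa_c$ depends only on $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that, at this state,
\begin{equation}\label{eq:reg}
f_e=E(\lambda^+),\qquad f_g=\varepsilon^+\vee h,\qquad f_a=A(\bar c),\qquad f_h=\lambda^+\vee g.
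\end{equation}
If $\varepsilon\ne*$, then $e'=\varepsilon=\varepsilon^+$, and the first two identities are immediate. If $\varepsilon=*$, then
\[
e'=E(\lambda^+)=\neg H(0,\lambda^+)\ge\neg H(1,\lambda^+)=\neg h.
\]
So $f_e=e'$ and $f_g=1$, as claimed. If $\lambda\ne*$, then $a'=\lambda=\lambda^+$, and the last two identities follow because $\lambda=0$ implies $c=\bar c$. If $\lambda=*$, then
\[
a'=A(\bar c)=\neg G(\varepsilon^+,0)\vee\bar c\ge\neg g\vee c.
\]
So $f_a=a'$ and $f_h=1$. This proves \eqref{eq:reg}, and (1) follows from the definition of $\rho$.

For (2), switching $\beta_e$ or $\beta_{e'}$ between $0$ and $*$ leaves $[\varepsilon=1]$ unchanged, and hence also $E(\lambda^+)$. This settles $e$ and $e'$, since $f_{e'}=\cl{E(\lambda^+)}{e}$. The same argument with $A(\bar c)$ settles $a$ and $a'$, because $\bar c$ does not depend on their entries. The value $f_n=\neg e$ does not depend on $\beta_n$, and $f_v=\neg a$ does not depend on $\beta_v$. For either $\beta_g\in\{0,*\}$, the value $f_g$ is $\varepsilon^+\vee\beta_h$ if $h$ is stuck, and $\varepsilon^+\vee\lambda^+$ if $h$ is free. The case of $h$ is symmetric.

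For (3), $c=1$ gives $\bar c=1$, and hence $a'=\lambda^+$. So $\kappa_c=\neg(\lambda^+\wedge G(\varepsilon^+,\lambda^+))$.
\end{proof}

\subsection*{Circuits with Registers}

Consider a network without guests, consisting of registers $R_k$ and further nodes called \emph{wires}. All guarded nodes, including each $c_k$, are wires, and the only register nodes that wires read are the $n_k$ and $v_k$. Draw an arc to each wire from every argument of its formula, from $c_k$ to $v_k$, and from $p$ to $r$ at each \textsc{switch}. If this graph is acyclic, we call the network a \emph{circuit}.

Fix a pattern $\alpha$, and take one Boolean variable $\xi_k$ for each register. In the acyclic order, define functions of $\xi$ by
\[
F_{n_k}=\xi_k,\qquad F_i=\cl{f_i(F)}{i}\ \text{ for a wire }i,\qquad F_{v_k}=V_k\big(F_{c_k}|_{\xi_k=\nu_k^0}\big).
\]
Let $\nu=(\nu_k)_k$ and $\gamma_k(b)=F_{c_k}(\nu[k\gets b])$. Let $\sigma(\alpha)$ give each wire $i$ the value $F_i(\nu)$, and give register $k$ the state $\rho(\alpha|_{R_k},\gamma_k(\nu_k^0))$. Call $\alpha$ \emph{good} if $\gamma_k(\nu_k)\le\gamma_k(\nu_k^0)$ for every $k$. Since $\nu_k\ge\nu_k^0$, this inequality holds whenever $F_{c_k}$ is nonincreasing in $\xi_k$.

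\begin{lemma}\label{lem:circ}
In a circuit, $\sigma(\alpha)$ solves every good $\alpha$, and \textup{(C1)} and \textup{(C2)} hold whenever the patterns compared are good. Moreover, every pattern has a solution that can be found in polynomial time.
\end{lemma}

\begin{proof}
In $\sigma(\alpha)$, the nodes $n_k$, $v_k$ and $c_k$ take the values $F_{n_k}(\nu)$, $F_{v_k}(\nu)$ and $\gamma_k(\nu_k)$. The wire equations therefore hold by definition, and the register equations hold by Lemma~\ref{lem:reg}(1).

The function $\gamma_k$ does not depend on $\alpha|_{R_k}$, because $v_k$ does not precede $c_k$. So Lemma~\ref{lem:reg}(2) gives (C1) for register nodes. For a wire $i$, neither $\nu$ nor the functions preceding $i$ depend on $\alpha_i$. This gives (C1) and the first part of (C2). It also gives the second part at a \textsc{switch}, since $p$ precedes $r$. At a \textsc{store}, the second part is Lemma~\ref{lem:reg}(3).

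For the last claim, set $n_k=\nu_k$ and evaluate in the acyclic order, giving register $k$ the state $\rho(\alpha|_{R_k},c_k)$ once $c_k$ is known. This is a solution by Lemma~\ref{lem:reg}(1) with constant $\gamma$.
\end{proof}

A \emph{probe} is a register whose node $n$ enters a \textsc{gate} as $p$, together with a \emph{data wire} $d$ as $q$. The output $n\vee d$ is negated to give $c$. The other output, $z=n$, is the \emph{mode wire}. The data wire may depend on the mode wire.

\begin{lemma}\label{lem:probe}
If register $k$ belongs to a probe, then for every pattern $F_{c_k}$ is nonincreasing in $\xi_k$, the function $F_z$ is constant or $\xi_k$, and $F_{v_k}$ is constant or $F_d|_{\xi_k=0}$. If all nodes of the probe are free, then $F_z=\xi_k$, $F_{v_k}=F_d|_{\xi_k=0}$ and $\nu_k=1$.
\end{lemma}

\begin{proof}
The function $F_{c_k}$ is constant or $\neg(\xi_k\vee F_d)$, and the latter vanishes at $\xi_k=1$. Thus $F_{v_k}$ is constant unless $F_{c_k}=\neg(\xi_k\vee F_d)$, $\nu_k^0=0$ and $V_k$ is negation. In that case, which includes the free case, it equals $F_d|_{\xi_k=0}$. The remaining claims are immediate.
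\end{proof}

\subsection*{Proof of Theorem~\ref{thm:pspace}}

Each recursive call of $\Phi$ reduces the number of lists of length at least two, so the recursion has depth at most $|I|$. Thus $\Phi(P)$ can be computed in polynomial space. The self-confirming condition can be checked in polynomial space by running through all profiles. Both problems are therefore in PSPACE.

For hardness, we use the PSPACE-complete problem of deciding whether
\[
\Theta=\mathsf Q_1b_1\cdots\mathsf Q_mb_m\ (K_1\wedge\dots\wedge K_L)
\]
is true, where each $\mathsf Q_k$ is $\exists$ or $\forall$ and each $K_j$ is a clause (Stockmeyer and Meyer, 1973). We may assume that $m,L\ge1$ and that each clause is nonempty and has distinct variables. PSPACE is closed under complement. Let $\circ_k$ be $\vee$ if $\mathsf Q_k=\exists$, and $\wedge$ otherwise.

In Steps 1--5 we build circuits from the six colleges. They satisfy restriction (a), and by Lemmas~\ref{lem:net}(1) and~\ref{lem:circ} they have easily computed stable matchings at every profile.

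\smallskip\noindent\textbf{Step 1: Evaluating the mechanism.}
Take $m$ probes with mode wires $z_1,\dots,z_m$. Build wires
\[
B_m=\bigwedge_{j\le L}K_j(z),\qquad B_{k-1}=v_k\circ_kB_k,
\]
where the data wire of probe $k$ is a copy of $B_k$. By Lemma~\ref{lem:probe}, every pattern is good. Lemmas~\ref{lem:circ} and~\ref{lem:net} give a stable and strategy-proof mechanism.

When all nodes are free, $F_{B_{k-1}}=F_{B_k}|_{\xi_k=0}\circ_kF_{B_k}$. By downward induction, $F_{B_k}(b_1,\dots,b_k,1,\dots,1)$ is the truth value of the formula with its last $m-k$ variables quantified. So $B_0$ takes the truth value of $\Theta$, and this individual receives her first choice exactly when $\Theta$ is false. This proves the hardness of problem (2).

\smallskip\noindent\textbf{Step 2: A testable circuit.}
Problem (1) concerns all patterns, and stuck nodes can falsify the computation in Step 1. We therefore build a version whose correctness can be tested.

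Append the $2m$ unit clauses $b_k$ and $\neg b_k$, to obtain $K_1,\dots,K_M$ with $M=L+2m$. Introduce variables $\eta_1,\dots,\eta_M$ that disable clauses. Define functions of $(b,\eta)$ by
\[
B_m=\bigwedge_{j\le M}(K_j(b)\vee\eta_j),\qquad
B_{k-1}=B_k|_{b_k=0}\circ_kB_k,\qquad
\delta=\bigvee_{k\le m}\neg b_k\vee\bigvee_{j\le L}\eta_j.
\]
Let $\Gamma$ be the circuit that follows these expressions from input wires $b,\eta$, using two-input disjunctions, negations and copies. It represents $B_k|_{b_k=0}$ by the output $v_k$ of probe $k$, with data $B_k$. One last \textsc{or} college has inputs $\neg B_0$ and $\delta$.

The input wire $b_k$ is formed outside $\Gamma$ as $\neg(\neg z_k\vee\neg\theta_k)$, where $z_k$ is the mode wire of probe $k$. The wires $\theta$ and $\eta$ come from a control circuit, specified in Step 3, that does not read probes $1,\dots,m$.

Keep all three outputs of each \textsc{or} college in $\Gamma$, and take a copy of each. Call these copies the \emph{test wires} $p_1,\dots,p_J$.

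\smallskip\noindent\emph{Claim A. If, for some pattern, no $F_{p_j}$ is constant, then $\Theta$ is true.}

If an input of an \textsc{or} college is constant, then one of $p\vee q$, $\neg p\vee q$ and $p\vee\neg q$ is constant. So all inputs and outputs of the \textsc{or} colleges in $\Gamma$ are nonconstant. Tracing back through copies, negations and probes, we see that all wires of $\Gamma$ and all $v_k$ are nonconstant. Those wires are therefore free, and by Lemma~\ref{lem:probe} each probe substitutes $\xi_k=0$.

The two inputs of the college that implements $\circ_k$ are different functions, since $\neg p\vee q$ is nonconstant. So the function on wire $B_k$ depends on $\xi_k$. It can do so only through wire $b_k$. Hence $F_{b_k}=\xi_k\wedge T_k$ for some function $T_k$. Neither $T_k$ nor any $F_{\eta_j}$ depends on $\xi_1,\dots,\xi_m$. Substituting $\xi_k=0$ therefore sets $b_k=0$ and leaves the other inputs of $\Gamma$ unchanged. By induction, each wire of $\Gamma$ computes its intended function of $(F_b,F_\eta)$.

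The output $\neg B_0\vee\delta$ is nonconstant, so at some point $B_0=1$ and $\delta=0$. There, $b=\mathbf1$ and all original clauses are enabled. As in Step 1, $B_0(\mathbf1,\eta)$ is the truth value of the quantified conjunction of the enabled clauses. Thus $\Theta$ is true.

\smallskip\noindent\emph{Claim B. One can compute in polynomial time assignments $\pi_1,\dots,\pi_{2J}$ to $(b,\eta)$ such that, if $\Theta$ is true, the intended function of $p_j$ is $0$ at $\pi_{2j-1}$ and $1$ at $\pi_{2j}$.}

Each output of an \textsc{or} college vanishes at exactly one of the input pairs $00$, $10$ and $01$. It suffices to realize these three pairs at each college.
\begin{itemize}
\item Within $K_j\vee\eta_j$ or $\delta$, the two inputs are disjunctions of literals in distinct variables, so they can be set independently.
\item Within $\neg B_m=\bigvee_j\neg(K_j\vee\eta_j)$, disabling every clause gives $00$. Enabling and falsifying one clause, on the appropriate side, gives $10$ or $01$.
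\item For $\circ_k$, take $b=\mathbf1$ and enable only a subset of the two unit clauses in $b_k$. The four subsets give all four pairs.
\item For the last college, $\eta=\mathbf1$ gives $01$. With $b=\mathbf1$, enabling every clause gives $10$, and enabling exactly the original clauses gives $00$ if $\Theta$ is true.
\end{itemize}

\smallskip\noindent\textbf{Step 3: The market.}
Add $2J$ probes, called \emph{counters}, and denote their variables by $\zeta_1,\dots,\zeta_{2J}$. Let $\omega_l$ be the vector whose first $l$ entries are $1$ and whose other entries are $0$. The control circuit reads only the counters' mode wires. On input $\omega_l$, for $1\le l\le2J$, it outputs $(\theta,\eta)=\pi_l$. Such a circuit of polynomial size can be built from \textsc{copy}, \textsc{not} and \textsc{or}.

Add one more register, numbered $0$, that is not part of a probe. Let $q_0$ be a copy of $n_0$. For $j=1,\dots,J$, let counter $2j-1$ have data $q_{j-1}$. Add a \textsc{switch} whose input $p$ is $p_j$, whose input $r$ is a copy of the output of counter $2j-1$, and whose input $q$ is the output of counter $2j$. Its output $p\vee r$ is the data wire of counter $2j$. Call its other output $q_j$. When all nodes are free,
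\begin{equation}\label{eq:token}
F_{q_j}=\neg F_{p_j}\vee\Big(F_{p_j}\vee F_{q_{j-1}}|_{\zeta_{2j-1}=0}\Big)\Big|_{\zeta_{2j}=0}.
\end{equation}
Finally, set $c_0=q_J$.

This is a circuit of polynomial size. An acyclic order starts with the nodes $n$ and the mode wires, continues with the control circuit and $\Gamma$, and ends with the chain from $q_0$ to $v_0$. By Lemma~\ref{lem:probe}, only register $0$ can prevent a pattern from being good.

\smallskip\noindent\textbf{Step 4: If $\Theta$ is false, a mechanism exists.}
Fix any pattern. By Claim A, some $F_{p_j}$ is constant. If it is $0$, then $F_{q_j}$ is constant. If it is $1$, then the data of counter $2j$ is constant, so its output is constant, and again $F_{q_j}$ is constant. Every path from $n_0$ to $c_0$ passes through $q_j$. Hence $F_{c_0}$ does not depend on $\xi_0$, and the pattern is good. Lemmas~\ref{lem:circ} and~\ref{lem:net} give a stable and strategy-proof mechanism.

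\smallskip\noindent\textbf{Step 5: If $\Theta$ is true, no mechanism exists.}
Let $\alpha^*$ be the pattern in which all nodes are free, and set $\xi_1=\dots=\xi_m=1$. By Claim B, $F_{p_j}$ is $1$ at $\zeta=\omega_{2j}$ and $0$ at $\zeta=\omega_{2j-1}$. By \eqref{eq:token}, $F_{q_j}$ at $\omega_{2j}$ equals $F_{q_{j-1}}$ at $\omega_{2j-2}$. Therefore $\gamma_0$ is the identity at $\alpha^*$.

Suppose a mechanism exists, and take $\tau$ from Lemma~\ref{lem:net}(3). Let $\mathcal F$ be the set of patterns in $\{0,*\}^N$ in which $a_0$ or $c_0$ is stuck. These patterns are good. In the first case register $0$ has $\lambda=0$, so $\nu_0=\nu_0^0$. In the second case $\gamma_0$ is constant.

The set $\mathcal F$ is closed under replacing $*$ by $0$. For $\alpha\in\mathcal F$ and a free node $i$, (C1) gives
\[
\tau_i(\alpha)=f_i(\tau(\alpha[i\gets0])),\qquad\sigma_i(\alpha)=f_i(\sigma(\alpha[i\gets0])).
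\]
By induction on the number of free nodes, $\tau=\sigma$ on $\mathcal F$. Applying (C1) for $\tau$ at $\alpha^*$, and using \eqref{eq:reg}, we obtain
\begin{align*}
\tau_{a_0}(\alpha^*)&=f_{a_0}(\sigma(\alpha^*[a_0\gets0]))=\gamma_0(0)=0,\\
\tau_{c_0}(\alpha^*)&=f_{c_0}(\sigma(\alpha^*[c_0\gets0]))=\gamma_0(1)=1,
\end{align*}
where $\gamma_0$ is taken at $\alpha^*$. But every solution of $\alpha^*$ satisfies $a_0=a_0'\vee\neg g_0\vee c_0$. This contradiction proves the hardness of problem (1).

\smallskip\noindent\textbf{Step 6: Size monotonic rules.}
Give each input $i$ of a college three \emph{companions}. These are new individuals, each with a single contract, at that college. Redefine $t_i=1$ to mean that $i^1$ and all three companion contracts are offered. The college chooses all offered away contracts, the companions of the inputs with $t_i=1$, and the offered home contracts with $f_i(t)=0$.

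This rule is induced by ranking the sets in its range first by the number of away contracts, then by the number of companions, and then by the number of home contracts. It involves at most fourteen contracts. An additional offer that leaves $t$ unchanged displaces nobody. One that changes $t$ adds at least three chosen contracts and displaces at most three outputs. So the rule is size monotonic.

Lemma~\ref{lem:net} carries over as follows. Set $\alpha_i(P)=0$ if a companion of $i$ reports the empty list, and define it as before otherwise. Given a solution $t$, let node $i$ take her favorite acceptable contract from a menu that contains $i^1$ always and $i^0$ when $f_i(t)=0$. Admit her companions exactly when $t_i=1$. The set $U$ again defines the state $t$, so the matching is stable. For a coherent $\sigma$, a node who ranks $i^1$ first receives it. Any other node can obtain $i^0$ only by ranking it first, and by (C1) her list does not then affect its availability. Companions have one contract and cannot gain by misreporting. Part (3) holds with all companions listing their contracts. Steps 1--5 therefore apply under restriction (b). \qed

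\subsection*{Proof of Corollary~\ref{cor:axioms}}

A finite conjunction of refutable conditions defines a problem in coNP. If existence were such a problem, Theorem~\ref{thm:pspace}(1) would give $\mathrm{PSPACE}=\mathrm{coNP}$, and hence $\mathrm{PSPACE}=\mathrm{NP}$. The second statement follows from Theorem~\ref{thm:pspace}(2). \qed

\subsection*{Proof of Theorem~\ref{thm:univ}}

Let $\mathcal M_i(Q_{-i})$ be the set of contracts that $i$ can obtain from $\psi$ when the others report $Q_{-i}$. By strategy-proofness and individual rationality, $\psi_i(Q)$ is her favorite acceptable element of this set, or is empty if there is none.

Make the members of $I$ guests. Take one register for each triple $k=(i,x,x')$ with $x,x'\in X_i$, allowing $x=x'$, and say that it belongs to $i$. The bits
\begin{equation}\label{eq:bits}
[\,x\text{ is the best acceptable contract in }\{x,x'\}\text{ under }Q_i\,]
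\end{equation}
determine $Q_i$. Fix a decoding function that recovers the list from these bits and returns an arbitrary list on inconsistent bits.

Add one college whose inputs are all the $n_k$, $v_k$ and reporters, and whose outputs are all the $c_k$ and blockers. Its formulas are as follows.
\begin{itemize}
\item If $n_k=0$ for exactly one $k=(i,x,x')$, then $u_y=[y\notin\{x,x'\}]$ for all $y\in X$. Also $c_k=w_x$, and $c_l=0$ for $l\ne k$.
\item If every $n_k=1$, then every $c_k=0$. Decode a list $\widehat Q_j$ from the bits $\neg v_k$ of each guest $j$'s registers. For $x\in X_i$, put $u_x=[x\notin\mathcal M_i(\widehat Q_{-i})]$.
\item Otherwise, every $c_k=0$ and every $u_x=1$.
\end{itemize}

Fix $Q$ and a pattern $\alpha$. For $k=(i,x,x')$, let $W_k$ be the value of $\cl{f_{w_x}}{w_x}$ when each blocker $u_y$ has the value $\cl{[y\notin\{x,x'\}]}{u_y}$. It depends only on $Q_i$ and on the entries of $\alpha$ for $i$'s blockers and reporters. Put
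\[
\gamma_k(b)=\Big\langle\neg b\wedge W_k\wedge\bigwedge_{l\ne k}\nu_l\Big\rangle_{c_k}.
\]
This function is nonincreasing and does not depend on $\alpha|_{R_k}$. Define $\sigma^Q(\alpha)$ by giving register $k$ the state $\rho(\alpha|_{R_k},\gamma_k(\nu_k^0))$, and then evaluating the blockers, the reporters and the $c_k$, in that order. The resulting value of $c_k$ is $\gamma_k(\nu_k)$. By Lemma~\ref{lem:reg}, this state solves $\alpha$ and satisfies (C1) at register nodes.

The value $f_{c_k}=\neg\nu_k\wedge W_k\wedge\bigwedge_{l\ne k}\nu_l$ does not depend on $\alpha_{c_k}$. Together with Lemma~\ref{lem:reg}(3), this gives (C1) and (C2) at $c_k$.

For $x\in X_i$, the value $f_{u_x}$ depends only on $\nu$ and on the outputs of registers belonging to other guests. It is therefore independent of $Q_i$, and of the entries of $\alpha$ for $i$'s blockers and reporters. This gives (C1) at these nodes, as well as the condition on guests in Lemma~\ref{lem:net}(2). That lemma gives a stable and strategy-proof mechanism, which is $\Phi$ by Theorem~\ref{thm:char}.

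Let $P^*$ make every node free. Then every $\nu_k=1$, and $\neg v_k=W_k$ is the bit \eqref{eq:bits}. So $\widehat Q=Q$, the unblocked contracts of $i$ are exactly $\mathcal M_i(Q_{-i})$, and she receives $\psi_i(Q)$. \qed

\subsection*{Proof of Corollary~\ref{cor:gsq}}

In each of the six colleges, give every contract its own division, which chooses that contract if it is offered and the capacity is positive. These divisional rules are substitutable, size monotonic and quota monotonic.

Unguarded inputs come first, with capacity one, so their vacancies reveal their values. A guarded input $r$ comes next, with capacity $\kappa_r$. Its vacancy reveals its value when $\kappa_r=1$, and the outputs do not depend on it when $\kappa_r=0$. Each output $i$ can therefore be given capacity $1-f_i$ as a function of earlier vacancies. A last division, which accepts no contract, makes the capacities at zero vacancies sum to two. \qed

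\subsection*{Proof of Theorem~\ref{thm:weak}}

\noindent\textbf{Part (1).}
Let $\psi$ be stable and strategy-proof. Consider a process that remembers only the feasible set $D$ of latest proposals. An individual with no contract in $C(D)$ may propose the next contract on her list, which replaces her previous one in $D$. A run is \emph{complete} if nobody can propose.

A contract in $D\setminus C(D)$ stays rejected while it remains in $D$. Indeed, removing another rejected contract does not change the choice, by IRC. Adding its replacement preserves rejections, by weak substitutes.

We claim that every complete run at $P$ proposes exactly $U=U(\psi(P),P)$ and ends with $C(D)=\psi(P)$. We use induction on total list length. Suppose that $i$ makes $l$ proposals.

If $l<|U_i|$, she has not exhausted her list, so her last proposal $x$ is in $C(D)$. Truncate her list after $x$. The run is still complete, so by induction $\psi$ gives her $x$. She prefers this to $\psi_i(P)$, contrary to strategy-proofness.

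If $l>|U_i|$, then $x=\psi_i(P)$ is a contract that is rejected during the run. Truncate her list after $x$. By strategy-proofness, she still receives $x$. Stop the original run just before she replaces $x$, and complete it at the truncated profile. The contract $x$ stays rejected, contrary to the induction hypothesis.

Thus the proposals are exactly $U$. Since $\psi(P)\subseteq D\subseteq U$, Lemma~\ref{lem:stable} and IRC give $C(D)=C(U)=\psi(P)$, which proves the claim.

Any partial run is complete at the profile that lists just the proposals $O$ made so far. By the claim, $C(D)=C(O)$ at every step. The process therefore permits the same moves as the cumulative offer process and has the same outcome.

\smallskip\noindent\textbf{Part (2).}
Fix an order of proposals. By part (1), nonexistence is certified by a profile at which the COM does not return a stable matching, or by a profitable misreport. So existence is in coNP.

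For hardness, take a formula with $L$ clauses of three literals each, in which each variable occurs at most four times. Deciding whether it is satisfiable is NP-complete (Tovey, 1984). Introduce one guest with contracts $x,x'$ at two different institutions, and put $p_0=w_x$.

For each variable $b$, introduce a node $b$ with $f_b\equiv0$ at a private home college, and a college that reads $b$. For each literal of clause $j$, send a copy of $p_{j-1}$ to the college of its variable $b$. The corresponding output is $p_{j-1}\wedge b$ for a positive literal, and $p_{j-1}\vee b$ for a negative literal. Let $p_j$ be the disjunction of these three outputs. Let both blockers be copies of $p_L$. The colleges have bounded size, all formulas are nondecreasing, and no node is guarded. So all rules are substitutable.

Suppose the formula is unsatisfiable. A pattern fixes the variable nodes and makes each $p_j$ a function of $p_0$. If $p_L$ were nonconstant, then every clause would have a nonconstant literal output. That literal would be true, which is impossible. So the pattern alone determines the blockers.

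Let $\sigma^Q(\alpha)$ be the least solution of $\alpha$. By monotonicity, $\sigma^Q(\alpha[i\gets0])\le\sigma^Q(\alpha[i\gets*])$. If $f_i=1$ at the first state, then $f_i=1$ at the second. If $f_i=0$ at the first, then that state also solves $\alpha[i\gets*]$, so the two states coincide. Thus (C1) holds, and Lemma~\ref{lem:net}(2) gives a mechanism.

Suppose instead that the formula is satisfiable. Make the variable nodes stuck at a satisfying assignment. In each clause, select a true literal and make the other two literal outputs stuck at $0$. Make $w_{x'}$ stuck at $0$, and leave all other nodes free. Then $p_L=p_0$ in every solution.

If the guest lists only $x'$, no free node is rejected at home, and the COM gives the guest $x'$. If she lists $(x,x')$, her first proposal displaces $w_x$. The rejections then pass through $p_1,\dots,p_L$ to both blockers, and she ends unmatched. The COM is therefore manipulable. By part (1), no stable and strategy-proof mechanism exists. \qed

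\end{document}
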